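# Chords and shocks: exact bubble hydrodynamics for convex and non-convex equations of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a construction, with proofs, of all admissible self-similar fluid profiles with outward flow in a first-order phase transition. The equation of state is taken from the effective potential, and neither phase need be convex. In the variables $(e-p,\,ep)$ the matching conditions define a straight line, and the fluid state is always a first intersection of this line with the equation of state. This rule locates every shock. We give a necessary and sufficient condition for the flow behind the wall to exist, and show that the flows ahead of the wall form one ordered family. Existence and uniqueness theorems for the whole bubble follow. For the standard quartic potential with a small cubic term, we prove that the usual three-mode construction fails: there are no hybrids, and every detonation ends in a rarefaction shock. Finally, we give the contribution of each shock to the tail of the sound shell velocity spectrum.

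## 1 Introduction

A first-order phase transition in the early Universe sets the plasma in motion, and the resulting sound waves may produce a gravitational wave background within reach of LISA. The sound shell model [1] computes this background from the fluid profile of a single bubble. A prediction for a particle physics model therefore requires us to know whether that profile exists, whether it is unique, and what shape it has.

For the bag model, the profiles are the familiar deflagrations, hybrids and detonations [2]. They carry over to the $\mu\nu$ model, which has a constant sound speed in each phase [3]. Linton, Searle, Wang and Balázs [4] developed `HydroGrav` to compute them from the exact equation of state of any effective potential. Their solver assumes that the three modes keep their usual form. It selects the mode using sound speeds at the nucleation temperature, and reverts to the $\mu\nu$ shock conditions when the exact ones do not converge.

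Two later studies go further. Barni and Madge [5] classified the $\mu\nu$ model completely, including flows directed inwards, and found coexisting profiles when the sound speeds are very unequal. Mateos, Sanchez-Garitaonandia and Tarancón-Álvarez [6], in the work closest to ours, solved a family of non-conformal equations of state numerically. They discovered obstructions at the wall and along the flow, together with new "shocked detonations".

On the mathematical side, Taylor's spherical piston problem has been solved for particular classes of relativistic gases [7]. Chen and Lai [8] constructed non-relativistic spherical flows with several shocks for van der Waals type fluids, using Liu's admissibility condition [9]. Planar shocks in non-convex relativistic matter are also well known [10].

We treat a general temperature-dependent sound speed in both phases, with any finite number of changes of convexity. To our knowledge, no existence or uniqueness theorem for bubbles was available in this setting. All results are analytic, and none expands in the transition strength.

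Section 2 summarises the construction, and sections 3 and 4 set up the thermodynamics and hydrodynamics. Section 5 proves the main theorems, with two technical steps in the appendices. Section 6 compares the outcome with the simplified equations of state.

## 2 Quick start

The inputs are $e(T)$ and $p(T)$ in both phases, the nucleation temperature $T_N$ and the wall velocity $\xi_w$.

1. Plot each phase as a curve in the plane $(X,Y)=(e-p,\,ep)$. Mark the unperturbed state $N$.
2. Draw the line through $N$ with slope $p_N+w_N\xi_w^2/(1-\xi_w^2)$. If it meets the broken-phase curve to the right of $N$, the first meeting point is the state behind a detonation wall.
3. Otherwise, integrate (4.3) inwards from a trial front, using rule (5.2). Strengthen the front until the line (4.6) at $\xi_w$ touches the broken-phase curve. Contact at the line's rest point $\bar X$ gives a deflagration, and tangency further right gives a hybrid.
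4. Continue inwards from the wall, using rule (5.1), until the fluid is at rest.

The mode and the number of shocks are outputs, and thin shells need no separate matching conditions. Theorem 3 states when the procedure succeeds and when its result is the only solution.

## 3 The effective potential

In each phase $p=-V_{\rm eff}(\phi_m(T),T)$, $w=T\,dp/dT$, $e=w-p$ and $c^2=dp/de$. Subscripts $s$ and $b$ denote the symmetric and broken phases, and $N$ denotes the symmetric phase at $T_N$. With $\theta=\ln T$, define

$$G=1+\frac{1}{2(1-c^2)}\frac{dc^2}{d\theta}. \tag{3.1}$$

Up to a positive factor, this is the relativistic fundamental derivative [10]. We assume the following throughout.

* **(H1)** $p_s$ is smooth on a neighbourhood of $[T_N,\infty)$, and $p_b$ is smooth on $(0,T_{\max})$ with $T_{\max}\le\infty$. In both phases $w>0$ and $0<c<1$, and $e-p\to\infty$ if $T\to\infty$.
* **(H2)** $G$ has finitely many zeros in each phase, and $G_N\neq0$.

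Since $X=e-p$ increases with $T$, each phase is a curve $Y(X)$ with $Y=ep$. Direct calculation gives

$$X^2+4Y=w^2,\qquad Y'=p+\frac{wc^2}{1-c^2},\qquad Y''=\frac{2c^2G}{(1-c^2)^2}. \tag{3.2}$$

The zeros of $G$ cut each curve into finitely many strictly convex or strictly concave *arcs*. Also $Y'\to\infty$ as $T\to\infty$. As $T\to0$ we have $w_b\to0$ and $p_b\to p_{\rm vac}$, a finite constant, so the broken curve begins at $X=-2p_{\rm vac}$.

The bag and $\mu\nu$ models have $G\equiv1$. An exact equation of state can be very different. If the broken minimum disappears at a generic spinodal $T_{\max}$, the entropy density behaves as $s_1-{\rm const}\sqrt{T_{\max}-T}$. Then $c_b^2\propto\sqrt{T_{\max}-T}$, and $G_b\to-\infty$.

## 4 Relativistic hydrodynamics

Let $v(\xi)$ be the fluid velocity, with $\xi=r/t$. Define $P=T^{0r}=w\gamma^2v$, $\bar e=T^{00}-P/\xi$ and $\bar p=T^{rr}-\xi P$. Conservation of energy and momentum in spherical symmetry reads

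$$\frac{d\bar e}{d\xi}=\frac{3P}{\xi^2},\qquad \frac{d\bar p}{d\xi}=-P\Big(1+\frac{2v}{\xi}\Big). \tag{4.1}$$

The matching conditions say that $\bar e$ and $\bar p$ are continuous, both at shocks and at the wall.

Introduce rapidities by $\xi=\tanh\eta$, $v=\tanh y$ and $z=\eta-y$. The fluid crosses a surface of constant $\xi$ at speed $\mu=\tanh z$, carrying the energy and momentum fluxes

$$J=\frac{w\mu}{1-\mu^2},\qquad \Pi=p+J\mu . \tag{4.2}$$

Then $\bar e=J/\xi-\Pi$ and $\bar p=\Pi-\xi J$, and (4.1) becomes

$$\frac{dJ}{d\eta}=J\Big(\mu+\frac{1+\sigma}{\mu}\Big),\qquad \frac{d\Pi}{d\eta}=J(2+\sigma),\qquad \sigma=2\Big(1-\frac{\mu}{\xi}\Big). \tag{4.3}$$

Note that $\sigma$ has the sign of $v$. On a smooth piece with $v>0$, these equations are equivalent to the usual ones [2],

$$\frac{d\theta}{dy}=\mu,\qquad \frac{d\eta}{dy}=\frac{\mu^2/c^2-1}{\sigma}. \tag{4.4}$$

Such a piece is either subsonic ($\mu<c$), with $v$ and $T$ increasing inwards, or supersonic, with both decreasing inwards. The distance from the sonic condition, $h=\operatorname{artanh}c-z$, obeys

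$$\frac{dh}{dy}=G+(G-1)\Big(\frac\mu c-1\Big)+\frac{1-\mu^2/c^2}{\sigma}=G+Ah, \tag{4.5}$$

where $A$ is smooth for $y>0$.

### 4.1 The Rayleigh line

From (4.2), $e=J/\mu-\Pi$ and $p=\Pi-J\mu$. All states with given fluxes therefore lie on the line

$$Y=\ell(X)\equiv\Pi X+\Pi^2-J^2,\qquad\text{at}\quad X=J(\mu+1/\mu)-2\Pi . \tag{4.6}$$

Along the line, $\mu$ decreases and $v$ increases with $X$. The point with $v=0$ is the *rest point* $\bar X=\bar e-\bar p$, and

$$X-\bar X=P\,(1/\xi-\xi). \tag{4.7}$$

The possible states with $v\ge0$ are exactly the intersections of line and curve with $X\ge\bar X$. By (3.2), a state is subsonic if $Y'>\Pi$ and sonic if the line is tangent.

**Lemma 1.** *Let $X$ be the fluid state at $\eta$. For any fixed $X'$,*

$$\partial_\eta\,\ell(X')=-J\,\big[\sigma w+(2+\sigma)(X-X')\big]. \tag{4.8}$$

*Thus, where $v>0$, the line rises as we move inwards, at every $X'\le X$ and at every $X'$ close to $X$.*

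*Proof.* The left side is $(X'+2\Pi)\,d\Pi/d\eta-2J\,dJ/d\eta$. Insert (4.3), $X+2\Pi=J(\mu+1/\mu)$ and $w=J(1/\mu-\mu)$. ∎

### 4.2 Types of hydrodynamic solutions

Label the states ahead of and behind a shock by 2 and 1. Liu's condition [9] requires the shock to be at least as fast as any jump from state 2 to an intermediate state. The speed relative to state 2 increases with the slope $\Pi$, so this is the *chord condition*:

$$\ell\ge Y\text{ on }[X_2,X_1]\ \text{ (compression)},\qquad \ell\le Y\text{ on }[X_1,X_2]\ \text{ (rarefaction)}. \tag{4.9}$$

Both kinds of shock produce entropy. To see this, let $\hat\Pi(T)$ be the momentum flux at temperature $T$ and fixed $J$. Then $d\ln(T\cosh z)=d\hat\Pi/w$, and $\Pi-\hat\Pi$ has the sign of $\ell-Y$. The change in $\ln(T\cosh z)$ across the shock is $\int_2^1(\hat\Pi-\Pi)\,dw/w^2<0$. Hence the entropy flux $J/(T\cosh z)$ increases.

A *flow* is a single-phase solution of (4.3) with the following properties:

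* $0\le v<\xi$, and $T$ stays in a compact part of the range of the phase;
* it is $C^1$ except at finitely many points, where one-sided limits exist;
* $J$ and $\Pi$ are continuous, and every jump satisfies (4.9).

A *profile* is a broken-phase flow on $(0,\xi_w)$, joined with continuous fluxes to a symmetric-phase flow that is at rest at $T_N$ near $\xi=1$. Subscripts $\pm$ denote the states just ahead of and behind the wall, and $v_\pm=\mu_\pm$. If the plasma ahead moves, we require $v_-\le c_b(T_-)$. This is the usual exclusion of strong deflagrations [2].

A profile is a *detonation* if the plasma ahead is at rest, a *deflagration* if only the plasma behind is at rest, and a *hybrid* otherwise. As in [4], $\xi_w$ is an input. Conditions from the microphysics of the wall can only remove profiles from our list.

### 4.3 Smooth approach to rest

**Lemma 2.** *Suppose a smooth piece with $v>0$ tends to rest at some $\xi>0$, at a temperature where $G\ne0$. Then $\xi=c$ there. Near that point the piece is supersonic if $G>0$ and subsonic if $G<0$. The solutions of (4.4) with this end point form a one-parameter family.*

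*Proof.* Write (4.4) as $\dot y=\sigma$, $\dot\theta=\mu\sigma$, $\dot\eta=\mu^2/c^2-1$, with an auxiliary time $\tau$. The end point is reached as $\tau\to-\infty$, so it lies on the curve of equilibria $y=h=0$. The linearisation there is

$$\dot y=ky,\qquad \dot h=k(Gy+h),\qquad \dot\theta=kcy,\qquad k=2(1-c^2)/c .$$

The curve of equilibria is normally repelling, so the orbits leaving one of its points form a smooth two-dimensional unstable manifold. The eigenvalues $(k,k)$ are non-resonant, so by Sternberg's theorem the flow on this manifold is smoothly linearisable [11]. In coordinates $(\hat y,\hat h)=(y,h)+$ quadratic terms, the orbits with $y>0$ are

$$(\hat y,\hat h)=a\,e^{k\tau}\,(1,\;kG\tau),\qquad a>0. \tag{4.10}$$

As $\tau\to-\infty$, $h$ has the sign of $-G$. ∎

## 5 Construction of the fluid profiles

### 5.1 Behind the wall

**Theorem 1.** *Given $J>0$ and $\Pi$ at $\xi_w$, a broken-phase flow on $(0,\xi_w)$ exists if and only if, at the wall,*

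1. *$\bar X$ is in the range of the phase and $\ell(\bar X)\le Y_b(\bar X)$;*
2. *the line meets the curve at some $X\ge\bar X$.*

*The flow is unique, and at every $\xi\le\xi_w$*

$$X(\xi-0)=\min\{X'\ge\bar X:\ \ell(X')\ge Y_b(X')\}. \tag{5.1}$$

*Both $v$ and $T$ are non-decreasing in $\xi$, and there is a core at rest at some temperature $T_{\rm in}$. Every shock is a rarefaction shock, behind which the fluid is sonic or at rest. If the fluid moves anywhere and $G_b(T_{\rm in})<0$, the core is bounded by a shock.*

*Proof. Necessity.* Suppose that at some $\xi_0$ there is an $X'\in[\bar X,X(\xi_0-0))$ which either has $\ell(X')\ge Y_b(X')$ or lies below the range of the phase. By (4.1), $\bar X$ decreases inwards. So while $X>X'$ the fluid moves, and in the first case Lemma 1 gives $\ell(X')>Y_b(X')$.

In either case the state can neither reach $X'$ nor, by (4.9), jump across it. Hence $X>X'$ all the way to the centre, and (4.7) gives $P\ge{\rm const}\cdot\xi$ near $\xi=0$. By (4.1), $\bar e$ then diverges logarithmically. This is impossible, because $\bar e=w\gamma^2(1-v/\xi)-p$ is bounded. Conditions 1 and 2 and rule (5.1) follow.

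*Structure.* Where $v>0$, rule (5.1) says

$$\ell<Y_b\quad\text{on }[\bar X,X). \tag{$*$}$$

Smooth moving pieces are therefore supersonic, which requires $\xi>c$, so there is a core at rest. The rule also gives $X(\xi-0)\le X(\xi+0)$, which proves monotonicity. If the fluid behind a shock moves, then $\ell\le Y_b$ on both sides of its state, so that state is sonic. The last claim of the theorem follows from Lemma 2.

*Uniqueness.* Two flows with the same fluxes at $\xi_0$ have the same state at $\xi_0-0$, by (5.1). If it is at rest, both remain at rest. Otherwise both solve the regular system (4.4) with the same data, so they agree on a further interval.

*Existence.* Start at the state (5.1). If $X=\bar X$, take the fluid at rest. Otherwise integrate (4.4) towards smaller $y$ for as long as $(*)$ holds.

At a sonic state, $(*)$ forces $G>0$ just to its left, and (4.5) makes the continuation supersonic. Thus $\eta$ decreases. By (4.5), later sonic states occur only at zeros of $G$. Property $(*)$ persists locally: near $X$ by transversality or by this convexity, and elsewhere by continuity. The rest point cannot leave the range of the phase while $(*)$ holds, because

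$$4(\ell-Y_b)(\bar X)=(\bar e+\bar p)^2-w_b(\bar X)^2$$

would first become positive.

Either $y$ reaches zero, and we continue with fluid at rest, or $(*)$ first fails through a contact at a smallest point $X_t\in[\bar X,X)$. The jump to $X_t$ then satisfies (4.9). If $X_t=\bar X$, the fluid is at rest. If not, $X_t$ is a tangency on a lower convex arc, and we restart there. Since there are finitely many arcs, the process ends. ∎

Whether the interior flow can be completed is thus decided by one test at the wall. The local Chapman–Jouguet inequality $v_-\ge c_b(T_-)$ is only the infinitesimal part of $(*)$.

### 5.2 Ahead of the wall

An *exterior flow* is a non-trivial symmetric-phase flow that is at rest at $T_N$ beyond a *front* $\xi_f$. We ignore the wall for now and continue the flow inwards until $v\to\xi$. This happens at a *piston speed* $\xi_p$, with pressure $p_{\rm pist}$.

**Lemma 3.** *Behind the front, $v$ and $T$ increase strictly inwards, $\ell>Y_s$ on $[X_N,X(\xi+0))$, and*

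$$X(\xi-0)=\inf\{X'>X_N:\ \ell(X')<Y_s(X')\}. \tag{5.2}$$

*Every shock behind the front is compressive, with a sonic state ahead of it. The exterior flows are exactly the following, which we label by $u$:*

* *one flow with a shock front at each $\xi_f\in(c_N,1)$, with $u=\xi_f$;*
* *if $G_N<0$, also one with a shock front at $\xi_f=c_N$, with $u=c_N$, and one with a smooth front for each $a$ in (4.10), with $u=c_N-a$.*

*Proof.* A jump at the front must increase $X$, since $\bar X=X_N$ there. By (4.9) it needs $\xi_f\ge c_N$, with equality only if $G_N<0$. Behind a smooth front $y$ increases inwards, so the flow is subsonic, and Lemma 2 gives $G_N<0$. In both cases $\ell\ge Y_s$ on $[X_N,X]$ just behind the front, by (4.9) or Lemma 1 respectively.

Suppose this inequality holds at $\xi_0$ with $X_0=X(\xi_0-0)$. Slightly further in, Lemma 1 gives $\ell>Y_s$ on $[X_N,X_0]$, so $X>X_0$. The next smooth piece is therefore subsonic, and along it $\ell>Y_s$ on $[X_N,X)$. A downward jump at its end would violate (4.9). An upward jump starts from a tangency and preserves the inequality. Induction over the pieces gives the stated structure.

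Each $X'$ slightly above $X_0$ is reached after $\ell(X')$ has risen, so $\ell(X')<Y_s(X')$ at $\xi_0$. This proves (5.2). The front then determines the flow, as in Theorem 1.

For existence, start from the state (5.2) or from (4.10), and integrate (4.4) towards larger $y$. A sonic starting state has $G>0$ just to its right, so the continuation is subsonic by (4.5). Since $dz/dy\le-1$, we reach either the piston $z=0$ or a sonic point. By (4.5), a sonic point has a concave arc just to its left. Rule (5.2) gives a state at or beyond the end of that arc, which is finite because $Y_s'\to\infty$. We restart there, at most once per concave arc. ∎

The labels fill an interval $(u_0,1)$, where $u_0=c_N$ if $G_N>0$ and $u_0=-\infty$ if $G_N<0$. The central result is that this family is ordered, however many shocks appear or merge.

**Theorem 2.** *The map $u\mapsto\xi_p$ is an increasing bijection onto $(0,1)$, so every piston speed has exactly one exterior flow.*

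*Fix $\xi_w$. The flows with $\xi_p<\xi_w<\xi_f$ form an interval $u_1<u<u_2$. Along it, the fluxes $(J,\Pi)$ at $\xi_w$ vary continuously from their unperturbed values to $(0,p_{\rm pist}(\xi_w))$. At $\xi_w$, the quantity $\bar e$ strictly decreases, $\bar p$ and $X_+$ strictly increase, and*

$$\ell_{u'}>\ell_u\quad\text{on }[\bar X(u),X_+(u)]\qquad\text{whenever }u'>u. \tag{5.3}$$

*Proof.* Appendix A proves continuity in $u$ and the limits at both ends of the family. Appendix B shows that, apart from countably many labels, the smooth pieces and the shock positions depend differentiably on $u$. Take such a regular label.

*Step 1: smooth pieces.* Choose a point on each flow, smoothly in $u$, and let $\delta$ denote $d/du$ along this choice. Define

$$B=\frac{\delta\theta}{\mu}-\delta y,\qquad Q=\delta y-\frac{\mu\,\delta\theta}{c^2}+\sigma\,\delta\eta . \tag{5.4}$$

By (4.4), both vanish for displacements along a flow, so they do not depend on the choice. At fixed $\theta$ we have $\delta y=-B$ and $\delta\eta=(B+Q)/\sigma$, and hence

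$$\delta z=Z\equiv B+(B+Q)/\sigma .$$

Linearising $dy/d\theta=1/\mu$ and $d\eta/d\theta=(\mu/c^2-1/\mu)/\sigma$ at fixed $\theta$, with $\sigma=2-2\tanh z\coth\eta$, gives

$$\frac{dB}{d\theta}=\frac{1-\mu^2}{\mu^2}\,Z,\qquad 
\frac{dQ}{d\theta}=(1-\mu^2)\left[\frac{Z}{c^2}+\frac{2}{\xi\sigma\mu}\Big(Q+\frac{\mu^2}{c^2}B\Big)\right]. \tag{5.5}$$

All coefficients are positive, and $G$ does not appear. Positivity of $B$ and $Q$ is therefore preserved inwards.

*Step 2: shocks.* Differentiating (4.2) gives

$$\delta\Pi-\mu\,\delta J=w\mu\,(B+\delta\eta),\qquad \delta\Pi-\frac{\delta J}{\mu}=\frac w\mu\big[Q-(1+\sigma)\delta\eta\big]. \tag{5.6}$$

Let the chosen point follow a shock. If state 2 is sonic, (5.4) gives $B_2+Q_2=\sigma_2\,\delta\eta$. The same holds at a shock front, where $B_2=Q_2=\sigma_2=0$. With $R=B_2+\delta\eta$, equation (5.6) on side 2 yields

$$\delta\Pi=2JR,\qquad \delta J=JR\,(\mu_2+1/\mu_2).$$

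Inserting these into (5.6) on side 1, we find

$$B_1=B_2+\frac{X_1-X_2}{w_1}R,\qquad Q_1=Q_2+(\sigma_1-\sigma_2)\,\delta\eta+\frac{X_1-X_2}{w_1}R. \tag{5.7}$$

Here $X_1>X_2$ and $\sigma_1>\sigma_2$. At a shock front $\delta\eta>0$, so $B_1,Q_1>0$. At a later shock, $B_2,Q_2>0$ implies $\delta\eta>0$, and positivity is preserved.

*Step 3: smooth fronts.* Take $\delta=-\partial_a$ at fixed $\tau$ in (4.10). We have $B+Q=(\dot\theta\,\delta\eta-\dot\eta\,\delta\theta)/\mu$. At the front, $d\theta=c\,d\hat y$ and $d\eta=G\,d\hat y-d\hat h$ on the unstable manifold. Therefore

$$B+Q=\frac{k|G_N|}{a}\,y^2\,(1+o(1)).$$

Also $B\to0$ at the front, and (5.5) reads $dB/dy=(1+o(1))(B+Q)/(2y)+O(B)$. Integration gives $B/(B+Q)\to1/4$. Again $B$ and $Q$ start positive.

*Step 4: ordering.* We now have $B,Q>0$ everywhere behind the front. At the piston $\mu=0$, $\sigma=2$ and $\delta y=\delta\eta$, so $3\,\delta\eta=Q>0$. A continuous function whose derivative is positive outside a countable set is strictly increasing. This proves the claim about $\xi_p$. Since $\xi_f$ is continuous and non-decreasing, the interval $(u_1,u_2)$ and its limiting fluxes follow.

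Every shock has $\delta\eta>0$, so only countably many regular labels place a shock at $\xi_w$. For the others, (5.6) with $\delta\eta=0$ gives

$$\delta\Pi-t\,\delta J>0\qquad\text{for all }t\in[v_+,1/v_+]. \tag{5.8}$$

Taking $t=\xi_w$ and $t=1/\xi_w$ shows that $\bar p$ increases and $\bar e$ decreases. Hence $\bar X$ decreases. Next,

$$\delta\ell(X')=(X'+2\Pi)(\delta\Pi-t\,\delta J),\qquad t=\frac{2J}{X'+2\Pi}=\frac{2\mu'}{1+\mu'^2}, \tag{5.9}$$

where $\mu'$ is the speed that (4.6) assigns to $X'$. On $[\bar X,X_+]$ we have $\mu'\ge v_+$, so $v_+<t<1$.

Because $\ell>Y_s$ on $[X_N,X_+)$, the point $X_+$ is lower semicontinuous in $u$, and $v_+$ is upper semicontinuous. The inequalities $v_+<t<1$ therefore persist for nearby labels, and $\ell$ is locally strictly increasing in the label on $[\bar X(u),X_+(u)]$. The first intersection $X_+$ then moves right for slightly larger labels and left for slightly smaller ones. So $X_+$ is increasing, the intervals $[\bar X,X_+]$ are nested, and (5.3) follows. ∎

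### 5.3 Matching at the wall

Assume that $N$ lies strictly below the broken curve, $Y_N<Y_b(X_N)$. In the bag and $\mu\nu$ models this says $\alpha_N>0$. Let $\ell_N$ be the line of the unperturbed plasma at $\xi_w$.

We say that a line *touches* the broken curve if it passes the test of Theorem 1 and its first intersection $X_-$ has $Y_b'(X_-)\ge\Pi$.

**Theorem 3.** *Fix $T_N$ and $\xi_w$.*

**(a)** *There is at most one detonation. It exists if and only if $\ell_N$ meets the broken curve at some $X>X_N$. For $T_{\max}=\infty$, this means $\xi_w\ge v_J$, where*

$$p_N+\frac{w_Nv_J^2}{1-v_J^2}=\min_{X>X_N}\frac{Y_b(X)-Y_N}{X-X_N}.$$

**(b)** *All other profiles correspond one-to-one to the labels $u\in(u_1,u_2)$ for which $\ell_u$ touches the broken curve. At most one of them is a deflagration.*

**(c)** *If two of the profiles in (b) have $v_+\le v_-$, then $G_b$ passes from negative to positive, with increasing temperature, between their values of $T_-$. In particular, at most one such profile exists if the broken phase is convex, or convex and then concave up to its spinodal.*

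**(d)** *Let $T_{\max}=\infty$ and $\xi_w<v_J$. A profile exists if $p_{\rm pist}(\xi_w)>p_{\rm vac}$, which always holds when $p_N\ge p_{\rm vac}$. Conversely, a profile with $v_+\le v_-$ requires $p_{\rm pist}(\xi_w)>p_{\rm vac}$.*

**(e)** *Let $T_{\max}=\infty$, $G_b>0$ and $\sup c_s<\inf 2c_b/(1+c_b^2)$. Then there is at most one profile of any type.*

*Proof.* (a) Apply Theorem 1 with $\bar X=X_N$.

(b) The correspondence follows from Theorems 1 and 2, since $Y_b'(X_-)\ge\Pi$ is the condition $v_-\le c_b(T_-)$. A deflagration has $\bar p=p_b(\bar e)$. The left side increases with $u$ and the right side decreases, so there is at most one.

(c) Let the labels be $u<u'$, and mark the second profile by a tilde. The condition $v_+\le v_-$ means $X_-\le X_+$, so (5.3) gives $\tilde\ell(X_-)>Y_b(X_-)$. But $\tilde\ell\le Y_b$ between its rest point and $\tilde X_-$. Hence $\tilde X_-<X_-$, and $Y_b'(X_*)<\tilde\Pi$ at some $X_*$ between them. Since $Y_b'(\tilde X_-)\ge\tilde\Pi$, the curve is concave somewhere in $(\tilde X_-,X_*)$.

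It remains to find a convex point in $(X_*,X_-)$. If the first profile is a hybrid, $(*)$ makes the curve convex just left of $X_-$. If it is a deflagration, then $v_-=\xi_w\ge\tilde v_-$ and $T_->\tilde T_-$. Equation (4.2) then gives $Y_b'(X_-)\ge\Pi>\tilde\Pi>Y_b'(X_*)$, as required.

(d) Define

$$\Phi(u)=\max_{X\ge\bar X}\,\big[\ell_u(X)-Y_b(X)\big].$$

This function is continuous while $\bar X>-2p_{\rm vac}$. It is negative near $u_1$, because $\xi_w<v_J$. As $u\to u_2$ we have $\bar X\to-2p_{\rm pist}<-2p_{\rm vac}$, so $\bar X$ reaches the end of the broken curve while $J>0$. Just before that, $4(\ell-Y_b)(\bar X)=(\bar e+\bar p)^2-w_b^2>0$. Thus $\Phi$ has a zero, and there the line touches the curve.

For the converse, apply (5.3) at $X_-$ and let $u'\to u_2$. Since $X^2+4\ell(X)=(X+2\Pi)^2-4J^2$, we obtain $X_-+2p_{\rm pist}>w_-$. That is, $p_{\rm pist}>p_->p_{\rm vac}$.

(e) For a convex curve, touching is equivalent to $\Phi=0$, and the contact point $X_-$ is unique. There either $v_-=\xi_w>v_+$, or $v_-=c_b(T_-)$. Since $v_+\le\sup c_s$, both cases give $2v_-/(1+v_-^2)>v_+$. By (5.8) and (5.9), the line rises strictly with $u$ near $X_-$, while $\bar X$ decreases. So $\Phi$ changes from negative to positive at every zero, and it has at most one.

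If $\xi_w>v_J$, then $\Phi$ is positive near $u_1$ and has no zero. If $\xi_w=v_J$, the same holds, by applying the preceding argument at the tangency of $\ell_N$. ∎

For $c_s^2\le1/3$, the sound speed condition in (e) only asks that $\inf c_b>\sqrt3-\sqrt2\approx0.32$. The same threshold bounds the region of non-uniqueness found for constant sound speeds in [5], and that work shows that some such condition is needed.

If also $G_s>0$, the leading front is the only possible shock. Theorem 3 then justifies the three-mode construction of [4]. Under the hypotheses of (d) and (e), bisection on the sign of $\Phi$ converges to the unique profile.

## 6 Comparison between equation of state models

### 6.1 Fluid profiles

Non-convexity already occurs in the standard high-temperature potential [12],

$$V_{\rm eff}=-bT^4+D(T^2-T_0^2)\phi^2-ET\phi^3+\tfrac14\lambda\phi^4 . \tag{6.1}$$

We use its broken phase only near $T_0$. Any continuation to lower temperatures that obeys (H1) and (H2) gives the same result. Let $T_c$ be the critical temperature.

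**Proposition 4.** *Fix $b,D,\lambda>0$ with $b\lambda>9D^2$. For all sufficiently small $E>0$ and every $T_N\in(T_0,T_c)$:*

* *detonations exist for $\xi_w$ close to 1;*
* *every detonation contains exactly one rarefaction shock, which bounds the core;*
* *there are no hybrids.*

*Proof.* Put $x=\phi_m/T$, $m=2D(1-T_0^2/T^2)$ and $\Delta=\sqrt{9E^2-4\lambda m}$. Then $x=(3E+\Delta)/2\lambda$ and $p_b=T^4[b+f(m)]$, where

$$f'=-\tfrac12x^2,\qquad f''=x/\Delta,\qquad f'''=3E/\Delta^3 .$$

The critical point is at $m=2E^2/\lambda$, and the spinodal is at $m=9E^2/4\lambda$.

Consider the window $-E^2/\lambda\le m<9E^2/4\lambda$. In it $\Delta=O(E)$, $f=O(E^4)$ and $M\equiv dm/d\theta=4D+O(E^2)$. Hence

$$\frac{w}{T^4}=4b+O(E^2),\qquad \frac{w_\theta}{T^4}=16b+\frac{M^2x}{\Delta}+O(E^2),\qquad \frac{w_{\theta\theta}}{T^4}=\frac{3M^3E}{\Delta^3}+O\Big(\frac E\Delta\Big).$$

From $c^2=w/(w_\theta-w)$ we get $0<c<1$, and $G$ has the sign of

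$$3w_\theta^2-6ww_\theta+4w^2-ww_{\theta\theta}.$$

In units of $T^8$, the first three terms are $O(E^2/\Delta^2)$. This is smaller than the last term by a factor $O(E\Delta)$. So $G_b<0$ throughout the window.

By (4.1), every profile has $p_b(T_{\rm in})>p_N>bT_0^4$. At the lower edge of the window, $p_b=bT_0^4(1-E^2/\lambda D)+O(E^4)<bT_0^4$. The whole interior therefore lies in the window.

A moving sonic state needs a convex arc to its left, by $(*)$. This excludes hybrids, and also shocks with moving fluid behind them. By Theorem 1, a moving interior must end in a shock.

Finally, $X_b/T_0^4=2b+2bm/D-2Dx^2+O(E^4)$ and $X_N=2bT_N^4$. At the spinodal,

$$\frac{X_b-X_N}{T_0^4}\ge\frac{E^2\,(b\lambda-9D^2)}{2\lambda^2D}+O(E^4)>0,$$

whereas $X_b(T_N)<X_N$. So $X_b=X_N$ at some temperature above $T_N$, and there $p_b>p_N$. Thus $N$ lies below the broken curve, and every sufficiently steep line through $N$ meets it. Theorem 3(a) gives the detonations. ∎

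For these potentials, the smooth rarefaction wave ending at $\xi=c_b$ does not exist at any wall velocity. The solver of [4] assumes such a wave for every hybrid and detonation, and the bag and $\mu\nu$ models predict one.

As a rough guide to how small $E$ must be, keeping only the $f'''$ term with $c_b^2\approx1/3$ gives $G_b(T_c)\approx1-4D^3/(bE^2)$. This estimate is negative, of order $-10$, for the Standard-Model-like values $D=0.16$, $E=0.01$ and $b=11.7$.

### 6.2 Gravitational wave spectra

The sound shell model accepts the new profiles without change. Let $\varepsilon=(e-e_N)/w_N$, and let $\bar c$ be the speed of the free sound waves. The velocity spectrum that sources the gravitational waves is [1, 4]

$$E_{\rm kin}(k)=\frac{k^2}{8\pi^2\beta^6R_*^3}\int_0^\infty d\tilde T\,\nu(\tilde T)\,\tilde T^6\,\big[F'(\chi)^2+\bar c^2L(\chi)^2\big]_{\chi=k\tilde T/\beta}.$$

Here $k$ is the wavenumber, $\beta$ the inverse duration of the transition, $R_*$ the mean bubble separation and $\nu$ the lifetime distribution. The profile enters through

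$$F=\frac{4\pi}{\chi}\int v\sin(\chi\xi)\,d\xi,\qquad L=\frac{4\pi}{\chi}\int\xi\,\varepsilon\sin(\chi\xi)\,d\xi .$$

The role of discontinuities at large $k$ is known for the standard profiles [1, 13], and the argument extends to ours because they are piecewise monotone and piecewise $C^1$. Let $[v]_i$ and $[\varepsilon]_i$ be the jumps at the wall and the shocks $\xi_i$. Integration by parts and the Riemann–Lebesgue lemma give

$$F'=-\frac{4\pi}{\chi^2}\sum_i\xi_i[v]_i\sin\chi\xi_i+o(\chi^{-2}),\qquad L=\frac{4\pi}{\chi^2}\sum_i\xi_i[\varepsilon]_i\cos\chi\xi_i+o(\chi^{-2}).$$

The oscillating terms average to zero in the lifetime integral, leaving

$$\lim_{k\to\infty}k^2E_{\rm kin}(k)=\frac{\int\nu\,\tilde T^2\,d\tilde T}{\beta^2R_*^3}\sum_i\xi_i^2\Big([v]_i^2+\bar c^2[\varepsilon]_i^2\Big). \tag{6.2}$$

Each additional shock therefore enters the leading coefficient of the tail on the same footing as the wall.

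## 7 Conclusions

We have constructed all admissible self-similar bubble profiles with outward flow, for any equation of state satisfying (H1) and (H2). The flow ahead of the wall can always be continued and is fixed by one ordered parameter. The flow behind the wall exists exactly when a chord test holds at the wall. Matching the two gives existence criteria and uniqueness theorems at a given nucleation temperature and wall velocity.

These results establish the three-mode construction for convex phases and replace it for non-convex ones. The replacement is needed even for the standard quartic potential.

We have taken the wall velocity as given and adopted Liu's condition for shocks. We have not treated inward flows or dynamical stability. We have also not repeated the singlet-model scan of [4], so the size of the effect in that model remains open. Evaluating (3.1) on the existing equation of state tables would show which points can be affected.

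## A Continuity of the exterior flows

Let $u_n\to u\in[u_0,1)$. By (4.3), $p\le\Pi\le\Pi(\xi_f)$ behind the front. The monotone functions $X_n$ are therefore uniformly bounded. The fluxes are uniformly Lipschitz on bounded ranges of $\eta$, with $dJ/d\eta\ge w_N$.

By the Helly and Arzelà–Ascoli theorems, a subsequence converges, and so do the zeros $\xi_p$ of $J$. The limit solves (4.3) in integral form, has monotone $X$ and $v$, and satisfies $\ell\ge Y_s$ on $[X_N,X]$ with equality at $X$.

This limit is piecewise $C^1$. Where $v>0$, Lemma 1 makes $X$ strictly monotone, and $X(\xi+0)$ is subsonic or sonic. At a subsonic state no jump is possible, and the implicit function theorem gives smoothness. A sonic state has a concave arc to its left. The line then rises above that arc, so $X(\xi-0)$ is at or beyond its end. There are thus finitely many sonic states, and the limit is an exterior flow or the fluid at rest.

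Lemma 3 identifies the limit from its front.

* **Shock fronts.** If $u$ labels a shock front, $X_n-X_N$ stays bounded away from zero at each fixed $\xi<u$ in the flow. This includes the limit $a\to0$, where (4.10) turns sonic within $O(a)$ of the front and the flow jumps over the first arc. The limit has a shock front at $u$.
* **Smooth fronts.** The orbit (4.10) depends continuously on $a$.
* **The weak end, $u=u_0$.** If $G_N>0$, the limit is at rest for $\xi>c_N$. If $G_N<0$, then $a\to\infty$, the orbits (4.10) approach $y=0$, and the limit is at rest on an interval extending below $c_N$. Lemma 3 allows no front in either case. So the limit is at rest everywhere, and $\xi_p\to0$.

Every subsequence has the same limit, which proves continuity.

As $u\to1$, the slope of the front line diverges, so $X_1\to\infty$. The jump relation $\sinh^2y_1=(p_1-p_N)(e_1-e_N)/(w_1w_N)$ then gives $\xi_p>\tanh y_1\to1$.

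## B Exceptional labels

Call a line *exceptional* if it is tangent to $Y_s$ at a zero of $G$, or is tangent at two points, or passes through $N$ and is tangent elsewhere.

There are finitely many such lines. On one arc, the tangents are labelled by their slope $\Pi$, and the height of the tangent at a fixed $X'$ has derivative $X'-X(\Pi)$. So two arcs share at most one tangent, and each arc has at most one tangent through $N$.

Call $u\ne c_N$ *regular* if no exceptional line occurs at a shock front or at a moving sonic point of its flow. Each such sonic point then has $G<0$, so it is a simple zero of $h$ by (4.5). Each shock chord lies strictly above the curve between its ends, and finishes at a transversal crossing. By the implicit function theorem, nearby flows have the same sequence of pieces and depend smoothly on $u$.

Only finitely many labels have an exceptional shock front. Any other irregular label $u\neq c_N$ has a first exceptional sonic point, at a value $\theta_*$ from a finite set. Steps 1–3 of the proof of Theorem 2 apply up to that point.

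Continue the last smooth piece of the nearby flows by (4.4). At $\theta=\theta_*$ we have $\delta z=Z>0$, so no other nearby continuation is sonic there. A nearby flow that turns sonic slightly earlier jumps past $\theta_*$. Hence $u$ is isolated among the labels with the same $\theta_*$, and the irregular labels are countable.
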